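\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
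\title[Fourier--Jacobi Dirichlet series of arbitrary index]{Fourier--Jacobi Dirichlet series of arbitrary index for cusp forms on orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $F$ be a cuspidal Hecke eigenform for a maximal lattice of signature $(2,n+2)$ with two hyperbolic planes. We evaluate, at all primes, the Fourier--Jacobi Dirichlet series attached to $F$ and to the Maass lift of a Jacobi form of arbitrary index. We deduce that for every $F$ there is a Maass lift for which this series, summed over a genus, is a non-zero Euler product having the standard $L$-function of $F$ as its numerator. No hypothesis on class numbers or Fourier coefficients is needed. Index one is not enough for this: for $E_8$ and several other lattices, we show that the first Fourier--Jacobi coefficient vanishes for almost all eigenforms.
\end{abstract}
\maketitle

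\section{Introduction}
The series $\sum_N\langle\phi_N,\psi_N\rangle N^{-s}$, built from the Fourier--Jacobi coefficients of two Siegel cusp forms $F,G$ of degree two, goes back to Kohnen and Skoruppa \cite{KS}. For an eigenform $F$ and a Maass lift $G$, they evaluated it as $\langle\phi_1,\psi_1\rangle Z_F(s)/\zeta(2s-2k+4)$, with $Z_F$ the spinor $L$-function. This says nothing about $Z_F$ if $\phi_1=0$. Gritsenko \cite{G84,G95} avoided the difficulty by using the first non-zero coefficient of $F$ and a paramodular lift. The non-vanishing of $\phi_1$ itself is the subject of \cite{Man}.

Psyroukis \cite{Ps} took up the question for orthogonal groups of signature $(2,n+2)$. His main result, \cite[Theorem 8.2]{Ps}, concerns the lift of a Poincar\'e series of index one. Away from finitely many primes, it writes the series as the standard $L$-function of $F$ times a finite sum involving congruence zeta functions. It assumes that a certain Fourier coefficient $A(\xi)$ of $F$ is non-zero, and it gives an Euler product in examples where the stabiliser $H(\xi)$ has class number one. For $n=2$, Bouganis and Psyroukis \cite{BP} removed the class number condition by combining the series attached to the classes of a genus, and they expect a similar device to work for all $n$. They also use index one, and their series is again a multiple of $A(\xi)$.

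Here we treat all indices, and obtain in this way a non-zero Euler product for every eigenform. As in \cite{Ps}, let $S$ be an even positive definite matrix of rank $n\geq1$ such that $L=\Z^n$ is maximal. Let $\mathcal H_S$ be the associated tube domain, $\Gamma_S$ the modular group and $\widetilde\Gamma_S$ its discriminant kernel. Let $F\in S_k(\widetilde\Gamma_S)$ be an eigenform, with standard $L$-function $L(F;s)$ (Definition \ref{eigen}). Its $m$th Fourier--Jacobi coefficients, taken at all lattices in the genus of $L$, form an element $\phi_m$ of a space $\J_m$ of Jacobi forms (Definition \ref{family}). Any $\psi\in\J_m$ has a Maass lift $G=\sum_N(\V_N\psi)e(mN\tau')$, and
\[
\mathcal D_{F,G}(s)=\sum_{N\geq1}\langle\phi_{mN},\V_N\psi\rangle(mN)^{-s}.
\]
The definite orthogonal group of $S$ provides an Euler product $\ZZ_m(s)$ of operators on $\J_m$ (Definition \ref{Zm}). We call $\psi\neq0$ an eigenform if $\ZZ_m(s)\psi=L(\psi;s)\psi$ for a scalar series $L(\psi;s)$. Put
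\[
\tilde s=s+k-(n+2)/2,\qquad \epsilon=\begin{cases}0&n\text{ even},\\1&n\text{ odd}.\end{cases}
\]
Theorem \ref{general} evaluates $\mathcal D_{F,G}$ for all $m$ and $\psi$, with no Euler factor omitted. From it we derive our main result.

\begin{introthm}{\ref{main}}
For every eigenform $F\in S_k(\widetilde\Gamma_S)$, there exist a square-free $m$, prime to $2\det S$ and with at most two prime factors, and an eigenform $\psi\in\J_m$ such that $\langle\phi_m,\psi\rangle\neq0$ and
\[
\mathcal D_{F,G}(\tilde s)=\langle\phi_m,\psi\rangle\,m^{-\tilde s}\,\frac{L(F;s)}{L(\psi;s+1)\,\zeta(2s+\epsilon)}.
\]
\end{introthm}

One might hope that $m=1$ always works. This is false, and the hypothesis of \cite{Ps} turns out to be very restrictive. The following is a special case of Theorem \ref{rare}.

\begin{introthm}{\ref{rare}}
Let $F$ run through a Hecke eigenbasis of $S_k(\Gamma_S)$, and let $k\to\infty$ through even integers. If $L$ is one of $A_4$, $2A_2$, $D_4$, $E_6$, $E_8$, the proportion of $F$ with $\phi_1\neq0$ tends to $0$. If $n$ is even and $H(\xi)$ has class number one, the proportion of $F$ with $A(\xi)\neq0$ tends to $0$.
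\end{introthm}

We generate $L$-functions by a norm function, as Murase and Sugano \cite{MS} and Shimura \cite{Sh} do. We split the resulting Hecke series into three factors, on the model of Andrianov \cite{An}, B\"ocherer \cite{Bo} and Gritsenko \cite{G84}. For $S=2$, Theorems \ref{general} and \ref{main} are essentially Gritsenko's. Our proof of the factorisation uses the mixed model of the Weil representation, in elementary form. For $n\geq2$ there is a new obstacle, since the coefficients of $\ZZ_m(s)$ have no evident reason to commute at primes dividing $m$. We find a subspace on which they do, and show that $F$ always has a component in such a subspace. Theorem \ref{rare} rests on an unramified instance of the known relation between Fourier coefficients and theta lifts, for which see \cite{GZ} and, for Bessel periods, \cite{HK}.

Sections \ref{prelim} and \ref{jacobi} introduce the Hecke series and the Jacobi forms. The factorisation is proved in Section \ref{fact} and applied to $\mathcal D_{F,G}$ in Section \ref{dirichlet}. Section \ref{higher} constructs eigenforms in $\J_m$, Section \ref{euler} proves Theorem \ref{main}, and Section \ref{examples} proves Theorem \ref{rare}.

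\begin{notation}
We write $e(z)=e^{2\pi iz}$. For any quadratic form $Q$, we put $(x,y)=Q(x+y)-Q(x)-Q(y)$, and $\Lambda^*$ is the dual of a lattice $\Lambda$. A subscript $p$ denotes a completion or an Euler factor. A prime is \emph{good} if it does not divide $2\det S$, and \emph{bad} otherwise. $\SO^+$ denotes the rational points in the identity component of the real group. Identities of Dirichlet series are proved coefficientwise. All coefficients grow polynomially, so these identities also hold for large $\mathrm{Re}(s)$.
\end{notation}

\section{Preliminaries}\label{prelim}
Let $V=\Q^n$ and $Q(x)=x^tSx/2$. We equip $V_0=\Q\oplus V\oplus\Q$ and $V_1=\Q^2\oplus V\oplus\Q^2$ with
\[
Q_0(a,x,b)=ab-Q(x),\qquad Q_1(a,x,b)=a^tb-Q(x),
\]
and identify $V_0$ with the subspace $a_1=b_1=0$ of $V_1$. The domain $\mathcal H_S$ consists of the $Z=(\tau',z,\tau)\in V_0\otimes\mathbb C$ with $\mathrm{Im}\,Z$ in the positive cone $\{Q_0>0,\ a>0\}$. We identify $Z$ with the isotropic vector $((Q(z)-\tau\tau',\tau'),z,(1,\tau))$, and extend functions of $Z$ to the multiples of this vector, homogeneously of degree $-k$. The action of weight $k$ is then just composition.

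\begin{defn}
Let $W$ be a quadratic space over $\Q$ or $\Q_p$, and let $\A$ be the discriminant form of a fixed maximal lattice in $W$. A \textbf{marked lattice} is a maximal lattice $\Lambda\subset W$ with an isometry $\iota_\Lambda:\Lambda^*/\Lambda\to\A$. The set of marked lattices is denoted by $\X(W)$.
\end{defn}

For $V,V_0,V_1$ we take $\A=L^*/L$, with the appropriate sign. Each $M\in\X(V)$ then gives marked lattices $M_0=\Z\oplus M\oplus\Z$ and $M_1=\Z^2\oplus M\oplus\Z^2$. We use three standard facts (see \cite{Sh}, \cite[\S1]{MS} and \cite[\S1]{Ni}).
\begin{itemize}
\item[(M1)] $\Or(W_p)$ is transitive on $\X(W_p)$. The group $\Or(\A_p)$ is trivial, of order two, or dihedral.
\item[(M2)] For maximal lattices $\Lambda,\Lambda'\subset W_p$, there is a grading $W_p=\bigoplus_{i\in\Z}E_i$, with $(E_i,E_j)=0$ for $i+j\neq0$, such that $\Lambda=\bigoplus(\Lambda\cap E_i)$ and $\Lambda'=h\Lambda$, where $h=p^i$ on $E_i$. The part of $\Lambda$ orthogonal to $E_0$ is unimodular.
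\item[(M3)] $\SO^+(V_1)$ is transitive on $\X(V_1)$, by strong approximation. The stabiliser of $L_1$ is $\widetilde\Gamma_S$.
\end{itemize}

For $\Lambda,\Lambda'\in\X(W)$, put
\[
B=\{(x,x')\in\Lambda^*\oplus\Lambda'^*\mid\iota_\Lambda x=\iota_{\Lambda'}x'\},\quad C=\{x\mid(x,x)\in B\},\quad\nu(\Lambda,\Lambda')=[\Lambda^*:C].
\]
The lattice $B$ is even and unimodular for the form $Q(x')-Q(x)$. Consequently
\begin{equation}\label{Cdual}
C^*=\{x'-x\mid(x,x')\in B\},\qquad[C^*:\Lambda']=\nu(\Lambda,\Lambda')=\nu(\Lambda',\Lambda).
\end{equation}
With $d=\dim W$, we define operators on functions on $\X(W)$ by
\begin{gather*}
(\T_W(t)f)(\Lambda)=\sum_{\Lambda'}\nu(\Lambda,\Lambda')^{-t}f(\Lambda'),\\
\ZZ_W(s)=b_d(s)\,\T_W(s+d/2-1),\qquad b_d(s)=\prod_{j=1}^{[d/2]}\zeta(2s+d-2j).
\end{gather*}
Both are Euler products, and factors at different primes commute.

\begin{lemma}\label{commute}
The Dirichlet coefficients of $\T_W(t)$ commute with each other.
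\end{lemma}
\begin{proof}
At $p$ they are kernels invariant under $\Or(W_p)\times\Or(\A_p)$. It suffices to show that this group can interchange any $\Lambda,\Lambda'$, for then all invariant kernels, including products, are symmetric. If $w\in\Or(\Lambda)$ satisfies $wE_i=E_{-i}$ in (M2), then $hw$ interchanges the underlying lattices. The two markings differ by an isometry $\sigma$ of the discriminant form of $\Lambda\cap E_0$. By (M1), we can choose $w$ on $E_0$ so that it conjugates $\sigma$ to $\sigma^{-1}$. Then $hw$, combined with an element of $\Or(\A_p)$, also interchanges the markings.
\end{proof}

By (M3), each $F\in S_k(\widetilde\Gamma_S)$ extends uniquely to a function $\bm F(\Lambda,v)$, $\Lambda\in\X(V_1)$, with $\bm F(L_1,v)=F(v)$ and $\bm F(\gamma\Lambda,\gamma v)=\bm F(\Lambda,v)$ for $\gamma\in\SO^+(V_1)$. For $\Lambda\in\X(V_0)$ we write
\[
\bm F(\Z\oplus\Lambda\oplus\Z,Z)=\sum_{\xi\in\Lambda^*}A(\Lambda,\xi)e((\xi,Z)),\qquad A(\xi)=A(L_0,\xi).
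\]
Only $\xi$ in the positive cone occur, and $A(\gamma\Lambda,\gamma\xi)=A(\Lambda,\xi)$ for $\gamma\in\SO^+(V_0)$.

\begin{defn}\label{eigen}
We call $F\neq0$ an \textbf{eigenform} if $\ZZ_{V_1}(s)\bm F=L(F;s)\bm F$ for a scalar series $L(F;s)$.
\end{defn}

A form in $S_k(\Gamma_S)$ which is a Hecke eigenform at all primes, as in \cite{Ps}, has this property. Indeed, $\bm F$ is then independent of the markings, and $\nu^{-t}$ summed over the markings of $\Lambda'$ is a series of ordinary Hecke operators. Lemma \ref{satake} will show that $L(F;s)$ is the usual standard $L$-function at good primes. At bad primes we take Definition \ref{eigen} as the definition of the Euler factors (cf.\ \cite{MS}).

\section{Fourier--Jacobi Forms}\label{jacobi}
A Jacobi cusp form of weight $k$ and index $m$ for $M\in\X(V)$, that is, of lattice index $(M,mQ)$, has an expansion
\[
\psi_M(\tau,z)=\sum_{\substack{D>0,\ r\in M^*\\D+Q(r)\in m\Z}}c_\psi(M;D,r)\,e\Big(\frac{D+Q(r)}m\tau+(r,z)\Big),
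\]
where $c_\psi(M;D,r)$ depends only on $r$ modulo $mM$. Write $\tau=u+iv$ and $z=x+iy$. The Petersson product $\langle\phi_M,\psi_M\rangle$ of \cite{Ps} is the mean value of $\phi_M\overline{\psi_M}v^ke^{-4\pi mQ(y)/v}$ for the measure $v^{-n-2}du\,dv\,dx\,dy$, times a constant independent of $m$ and $M$. By the theta decomposition, it is also a constant depending on $m$ times the Petersson product of the vector valued forms $(\sum_Dc(M;D,r)e(D\tau/m))_{r\in M^*/mM}$.

\begin{defn}\label{family}
$\J_m$ is the space of families $\psi=(\psi_M)_{M\in\X(V)}$ of such forms with $\psi_{\gamma M}(\tau,\gamma z)=\psi_M(\tau,z)$ for all $\gamma\in\SO(V)$. It has finite dimension, and we put
\[
\langle\phi,\psi\rangle=\sum_{M\in\SO(V)\backslash\X(V)}\frac{\langle\phi_M,\psi_M\rangle}{\#\mathrm{Stab}(M)}.
\]
\end{defn}

The expansions $\bm F(M_1,Z)=\sum_m\phi_{m,M}(\tau,z)e(m\tau')$ define $\phi_m\in\J_m$. The operator $\V_N:\J_m\to\J_{mN}$ is given on each component by
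\[
(\V_N\psi)(\tau,z)=\frac1N\sum_{ad=N}a^k\sum_{b\bmod d}\psi\Big(\frac{a\tau+b}d,az\Big),
\]
and $\V_N^*$ is its adjoint. After the substitution $\tau'\mapsto\tau'/m$, each component of $G=\sum_N(\V_N\psi)e(mN\tau')$ is the usual Maass lift for the lattice $(M,mQ)$, so it is a modular form \cite{G94}.

\begin{defn}\label{Zm}
For $M,M'\in\X(V)$, with $B,C$ as above, write $r\sim r'$ if $(r,r')\in B$ and $r-r'\in mC^*$. Define $\T_m(t)$ and $\ZZ_m(s)$ on $\J_m$ by
\begin{gather*}
c_{\T_m(t)\psi}(M;D,r)=\sum_{M'\in\X(V)}\nu(M,M')^{-t}\sum_{\substack{r'\in M'^*/mM'\\r\sim r'}}c_\psi(M';D,r'),\\
\ZZ_m(s)=b_n(s)\prod_{p\mid m}(1-p^{2-n-2s})\cdot\T_m(s+n/2-1).
\end{gather*}
\end{defn}

\begin{lemma}\label{basic}
$\T_m(t)$ is an Euler product of self-adjoint operators on $\J_m$. Coefficients at different primes commute, and so do the coefficients at any one prime $p\nmid m$.
\end{lemma}
\begin{proof}
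By \eqref{Cdual}, the pairs $r\sim r'$ form the lattice $mB+\{(x,x)\mid x\in C\}$, which is even and unimodular for $(Q(r')-Q(r))/m$. Its characteristic function therefore intertwines the Weil representations on $M'^*/mM'$ and $M^*/mM$, so Jacobi cusp forms are preserved. As a kernel on pairs $(M,r)$, each coefficient of $\T_m(t)$ is real, symmetric and $\SO(V)$-invariant, and it is a product of local kernels. For $p\nmid m$, the local condition is just $\iota_Mr=\iota_{M'}r'$. The local kernel is then that of $\T_V$, and Lemma \ref{commute} applies.
\end{proof}

In particular, for an eigenform $\psi$ and $p\nmid m$, the factor $L_p(\psi;s)$ is an eigenvalue of $\ZZ_{V,p}(s)$, so it is a standard Euler factor for the definite group $\SO(V)$.

\section{Factorisation of the Hecke series}\label{fact}
Let $g\in\{1,2\}$, let $(W',Q)$ be any quadratic space, and give $W=\Q^g\oplus W'\oplus\Q^g$ the form $a^tb-Q(x)$. Let $X$ be the first summand and $P$ its stabiliser. The unipotent radical $U$ of $P$ consists of the maps
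\[
u(y,\kappa)(a,x,b)=\big(a+((y_i,x))_i+\kappa b,\ x+yb,\ b\big),
\]
where $y\in W'^g$, $yb=\sum b_iy_i$, and $\kappa_{ij}+\kappa_{ji}=(y_i,y_j)$. A maximal lattice $\Lambda$ contains the isotropic vectors of $\Lambda^*$, so $\Lambda\cap X$ splits off $g$ hyperbolic planes. Hence each $\Lambda\in\X(W)$ has the form
\begin{equation}\label{iwasawa}
\Lambda=u(y,\kappa)^{-1}(Y_0\oplus M\oplus Y_0^*),\qquad Y_0=\Lambda\cap X,\quad M\in\X(W').
\end{equation}
For a lattice $Y\supset Y_0$ in $X$, put
\[
\Lambda^Y=Y+\{v\in\Lambda\mid(v,Y)\subset\Z\}=u(y,\kappa)^{-1}(Y\oplus M\oplus Y^*),
\]
marked by means of $M$. Let
\[
(\R(t)f)(\Lambda)=\sum_{Y\supset\Lambda\cap X}[Y:\Lambda\cap X]^{-t}f(\Lambda^Y),
\]
and let $\R'(t)$ be the operator with the transposed kernel. Finally, let $\beta=\prod_p\beta_p$ on $\Q/\Z$, where $\beta_p=\mathbf 1_{\Z_p}-p^{1-2t}\mathbf 1_{p^{-1}\Z_p}$. Then
\begin{equation}\label{beta}
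\sum_{\theta\in\Q/\Z}\beta(\theta)e(m\theta)=\prod_{p\mid m}(1-p^{2-2t}).
\end{equation}

\begin{proposition}\label{factor}
We have $\zeta(2t)\T_W(t)=\R(t)\K(t)\R'(t)$, where $\K(t)$ is a $P$-invariant kernel supported on the pairs with $\Lambda\cap X=\Lambda'\cap X$. Its value at
\[
\Lambda=\Z^g\oplus M\oplus\Z^g,\qquad\Lambda'=u(y,\kappa)^{-1}(\Z^g\oplus M'\oplus\Z^g)
\]
is as follows, where $B,C$ refer to $M,M'$. It is zero unless all $y_i\in C^*$. If $y_i=x_i'-x_i$ with $(x_i,x_i')\in B$, it is $\nu(M,M')^{-t}$ for $g=1$, and $\nu(M,M')^{-t}\beta(\kappa_{21}+(y_2,x_1))$ for $g=2$.
\end{proposition}
\begin{proof}
We may work over $\Q_p$. For a fixed pair of lattices, both sides are power series in $p^{-t}$ which converge near $0$. So we may assume that $t$ is a large integer.

Give volume one to $\Z_p$ and to the duals of maximal lattices. For $\mu\in\A_p^t$, let $\Phi_{\Lambda,\mu}$ be the characteristic function of $\{v\in(\Lambda^*)^t\mid\iota_\Lambda v=\mu\}$. Then
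\begin{equation}\label{coefficient}
\nu(\Lambda,\Lambda')^{-t}=\sum_\mu\int_{W_p^t}\Phi_{\Lambda,\mu}\Phi_{\Lambda',\mu}.
\end{equation}
Take the Fourier transform in the variable $a$, using a character $\chi$ of $\Q_p$ with kernel $\Z_p$. Call the dual variable $b'$, so that $w=(b,b')$ is a $g\times2t$ matrix. For $\Lambda$ as in \eqref{iwasawa}, the transform vanishes unless the columns of $w$ lie in $Y_0^*$, and then it is
\[
\widehat\Phi_{\Lambda,\mu}(x,w)=\mathrm{vol}(Y_0)^t\,\Phi_{M,\mu}(x+yb)\prod_{j=1}^t\chi\big(-(x^{(j)},yb'^{(j)})-b'^{(j)}\cdot\kappa b^{(j)}\big).
\]
Outside a null set, the columns of $w$ span a lattice $Y^*$. For such $w$, the formula shows that $\widehat\Phi_{\Lambda,\mu}$ equals $[Y:Y_0]^{-t}\widehat\Phi_{\Lambda^Y,\mu}$ if $Y\supset Y_0$, and is zero otherwise. Apply Plancherel's formula to \eqref{coefficient} and sort the $w$ according to $Y$. We get $\T_W=\R\K^\circ\R'$, where for $\Lambda\cap X=\Lambda'\cap X=Y$
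\[
\K^\circ(\Lambda,\Lambda')=\sum_\mu\int_{w\text{ spans }Y^*}\int\widehat\Phi_{\Lambda,\mu}\overline{\widehat\Phi_{\Lambda',\mu}}\,dx\,dw.
\]
This kernel is $P$-invariant, since $P$ acts unitarily and moves $w$ only through $\GL(X)$.

For the pair in the statement, the sum over $\mu$ of the inner integrals is $\prod_jI(b^{(j)},b'^{(j)})$, where
\[
I(b,b')=\int_{\{x\mid(x,x+yb)\in B\}}\chi\big((x,yb')+b'\cdot\kappa b\big)\,dx.
\]
The domain is empty unless $yb\in C^*$, and then it is a coset of $C$. So $I(b,b')=0$ unless $yb,yb'\in C^*$. As $w$ spans $\Z_p^g$, the product vanishes unless all $y_i\in C^*$. In that case the domain is $\sum b_ix_i+C$, and
\[
I(b,b')=\nu(M,M')^{-1}\chi(b'\cdot\theta b),\qquad\theta_{ij}=\kappa_{ij}+(y_i,x_j).
\]
Since $B$ is even, $\theta_{ii}=Q(x_i')-Q(x_i)$ and $\theta_{12}+\theta_{21}=(x_1',x_2')-(x_1,x_2)$ are integral.

If $g=1$, the character is thus trivial, and the primitive $w$ have volume $1-p^{-2t}$. If $g=2$, we must integrate $\chi(\theta_{21}\{w_1,w_2\})$, where $\{\,,\}$ is the standard symplectic form and the rows $w_1,w_2\in\Z_p^{2t}$ are independent modulo $p$. Fix a primitive $w_1$, integrate over all $w_2$, and subtract the integral over $\Z_pw_1+p\Z_p^{2t}$. The result is $\beta_p(\theta_{21})$. In both cases $\K^\circ=(1-p^{-2t})\K$.
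\end{proof}

\begin{lemma}\label{satake}
Suppose that $p$ is odd and $W_p$ contains a unimodular lattice. Then $\ZZ_{W,p}(s)^{-1}$ is a polynomial of degree $2[d/2]$ in $p^{-s}$ over the spherical Hecke algebra. Its value at the Satake parameters $(\alpha_i)$ is $\prod_i(1-\alpha_ip^{-s})(1-\alpha_i^{-1}p^{-s})$, multiplied by $1-p^{-2s}$ if the anisotropic kernel of $W_p$ is a plane.
\end{lemma}
\begin{proof}
Take $g=1$ and $t=s+d/2-1$. Let $f$ be $U$-invariant with $f(p^{-j}\Z_p\oplus M\oplus p^j\Z_p)=(p^{d/2-1}\alpha)^jf'(M)$. Then $\R_p$ multiplies $f$ by $(1-\alpha p^{-s})^{-1}$. The $j$th coefficient of $\R'_p$ involves $p^{j(d-2)}$ lattices, so $\R'_p$ multiplies $f$ by $(1-\alpha^{-1}p^{-s})^{-1}$. By \eqref{Cdual}, $\K_p$ acts on $f'$ as $\T_{W',p}(t-1)$. Since $b_d(s)=\zeta(2t)b_{d-2}(s)$, the operator $\ZZ_{W,p}(s)$ acts as these two factors times $\ZZ_{W',p}(s)$. The claim follows by induction and the Satake isomorphism, because $\T_p=1$ in the anisotropic case.
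\end{proof}

\section{Dirichlet Series and relation to the standard $L$-function}\label{dirichlet}
We now take $W=V_1$ and $g=2$. The three operators commute with $P$. So they act on the functions $f(\Lambda,v)$ which are equivariant under $P\cap\SO^+(V_1)$ and satisfy $f(M_1,Z)=\sum_m\phi_{m,M}e(m\tau')$ with $\phi_m\in\J_m$. By \eqref{iwasawa}, such an $f$ is determined by the $\phi_m$.

\begin{lemma}\label{action}
The $m$th coefficients of $\R(t)f$, $\R'(t)f$ and $\K(t)f$ are, respectively,
\[
\sum_{d\mid m}d^{1-t}\V_d\phi_{m/d},\qquad\sum_{N\geq1}N^{n+2-k-t}\V_N^*\phi_{mN},\qquad\prod_{p\mid m}(1-p^{2-2t})\cdot\T_m(t-1)\phi_m.
\]
\end{lemma}
\begin{proof}
Put $[R](a,x,b)=((R^{-1})^ta,x,Rb)$, and let $\mathcal M_N$ be the set of integral $2\times2$ matrices of determinant $N$. The $N$th coefficient of $\R$ at $M_1$ is the sum of $f(M_1,[R]^{-1}Z)$ over $R\in\mathcal M_N/\SL_2(\Z)$. For $R=\left(\begin{smallmatrix}a&0\\-b&d\end{smallmatrix}\right)$, the term is $a^kf(M_1,(N\tau',az,(a\tau+b)/d))$. The sum is therefore given by $N\V_N$, which proves the first formula.

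Let $U_M$ be the stabiliser of $M_1$ in $U$. The $N$th coefficient of $\R'$ at $M_1$ is the sum of $f(M_1,[R]uZ)$ over $R\in\SL_2(\Z)\backslash\mathcal M_N$ and $u\in[R]^{-1}U_M[R]\backslash U_M$. The last set has $N^{n+1}$ elements. If $\psi$ is a Jacobi form of index $m$ for $M$, then
\[
\langle\phi_{mN,M}|[R]u,\psi\rangle=\langle\phi_{mN,M}|[R],\psi\rangle=N^{-k}\langle\phi_{mN,M},\psi|[R]^{-1}\rangle.
\]
Indeed, mean values are preserved by $U_M$ and $\SL_2(\mathbb R)$, while the scalar $\sqrt N$ sends $\phi$ to $N^{-k/2}\phi(\tau,z/\sqrt N)$. This number depends only on the double coset of $R$, which contains as many left as right cosets. Summing gives $N^{n+1-k}\langle\phi_{mN,M},N\V_N\psi\rangle$, which proves the second formula.

For $\K$, we sum over $M'$, over $y_1,y_2\in C^*/M'$ and over $\kappa_{21}\in\Q/\Z$. We have
\[
u(y,\kappa)Z=\big(\tau'+(y_2,z)+Q(y_2)\tau+\kappa_{21},\ z+y_2\tau+y_1,\ \tau\big).
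\]
So the term $(D,r')$ of $\phi_{m,M'}$ becomes the term $(D,r)$ with $r=r'+my_2$. By \eqref{beta}, after summing over $\kappa_{21}$ it carries the factor
\[
\nu(M,M')^{-t}\prod_{p\mid m}(1-p^{2-2t})\cdot e\big((r',y_1)-m(y_2,x_1)\big).
\]
The exponential equals $e((r',x_1')-(r,x_1))$, a character of $(x_1,x_1')\in B$ which factors through $C^*/M'$. As $B$ is unimodular, its sum over $y_1$ is $\nu(M,M')$ if $(r,r')\in B$, and zero otherwise. The remaining sum over $y_2$ is the sum over $r\sim r'$.
\end{proof}

Define Dirichlet polynomials $\phi_m^\circ(s)$ with values in $\J_m$ by the recursion
\[
\phi_m=\sum_{d\mid m}d^{-s-n/2}\,\V_d\phi^\circ_{m/d}(s).
\]

\begin{theorem}\label{general}
Let $F\in S_k(\widetilde\Gamma_S)$ be an eigenform, let $m\geq1$, and let $G$ be the Maass lift of any $\psi\in\J_m$. Then
\[
\mathcal D_{F,G}(\tilde s)=m^{-\tilde s}\,\frac{L(F;s)}{\zeta(2s+\epsilon)}\,\big\langle\ZZ_m(s+1)^{-1}\phi_m^\circ(s),\psi\big\rangle.
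\]
\end{theorem}
\begin{proof}
Let $t=s+(n+2)/2$, so that $b_{n+4}(s)=\zeta(2t)\,b_n(s+1)\,\zeta(2s+\epsilon)$. Apply Proposition \ref{factor} to $\bm F$. By Lemma \ref{action}, for every $m$
\[
L(F;s)\phi_m=\zeta(2s+\epsilon)\sum_{d\mid m}d^{-s-n/2}\,\V_d\,\ZZ_{m/d}(s+1)\sum_{N\geq1}\V_N^*\phi_{mN/d}N^{-\tilde s}.
\]
Induction on $m$ gives $L(F;s)\phi_m^\circ(s)=\zeta(2s+\epsilon)\ZZ_m(s+1)\sum_N\V_N^*\phi_{mN}N^{-\tilde s}$. The series $\ZZ_m$ has leading coefficient $1$, so we may invert it and pair with $\psi$.
\end{proof}

\begin{remark}
A single Jacobi form $\psi_0$ for $L$ defines the family $\psi_M=\sum_{\gamma L=M}\psi_0(\tau,\gamma^{-1}z)$, with $\gamma\in\SO(V)$, and $\langle\phi_{mN},\V_N\psi\rangle=\langle\phi_{mN,L},\V_N\psi_0\rangle$. So the case $m=1$ evaluates the series of \cite[Theorem 8.2]{Ps}, with all its Euler factors. If $\{\psi_j\}$ is an orthonormal eigenbasis of $\J_1$, the result is
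\[
\mathcal D_{F,G}(\tilde s)=\frac{L(F;s)}{\zeta(2s+\epsilon)}\sum_j\frac{\langle\phi_1,\psi_j\rangle\langle\psi_j,\psi\rangle}{L(\psi_j;s+1)}.
\]
\end{remark}

\section{Eigenforms of higher index}\label{higher}
In this Section, $m$ is a product of distinct good primes. For $d\mid m$, let $\omega_d$ be the isometry of $M^*/mM$ which is $-1$ at the primes dividing $d$ and $+1$ at the others. It acts on $\J_m$ through the variable $r$, as a self-adjoint involution commuting with $\ZZ_m(s)$. Put
\[
\J_m^-=\{\psi\in\J_m\mid\omega_p\psi=-\psi\text{ for all }p\mid m\}.
\]
We use a twisted form of Gelfand's trick.

\begin{lemma}\label{gelfand}
Let $p$ be good and $c\in\mathbb F_p^\times$. Consider the pairs $(M,r)$ with $M\in\X(V_p)$, $r\in M/pM$ and $Q(r)=c$. An $\Or(V_p)$-invariant kernel $K(M,r;M',r')$ which is odd in each of $r,r'$ is symmetric.
\end{lemma}
\begin{proof}
Take $E_i$ and $h$ as in (M2), and use $h$ to identify $M'/pM'$ with the graded space $M/pM$. If $u\in\Or(M)$ and $u-1$ strictly lowers degrees, then $h^{-1}uh\equiv1\pmod p$, so $u$ fixes $(M',r')$.

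Let $r_i$ be the non-zero component of $r$ of highest degree. Since $c\neq0$, we have $i\geq0$. We claim that such elements $u$ move $r$ to any $r^\circ$ with the same norm and the same highest component. We use the Eichler transformations
\[
v\longmapsto v+(v,f)y-(v,y)f-Q(y)(v,f)f\qquad(Q(f)=(f,y)=0).
\]
If $i>0$, take $f\in M\cap E_{-i}$ with $(f,r)\equiv1$, and a lift $y$ of $r^\circ-r$ in degrees less than $i$. This sends $r$ to $r^\circ+\lambda f$, and comparing norms gives $\lambda=0$. If $i=0$, take a lift $f$ of $r-r_0$ in negative degrees, and $y\in M\cap E_0$ with $(r,y)\equiv1$. This sends $r$ to $r_0$, and the claim follows.

In the same way, fixing $(M,r)$, we can move $r'$ to any vector with the same norm and the same lowest component $r'_{-j}$, where $j\geq0$. So the orbit of $(M,r;M',r')$ depends only on $r_i$ and $r'_{-j}$.

If $i\neq j$, the isometry which is $-1$ on $E_i+E_{-i}$ and $+1$ on the other summands shows that the orbit contains $(M,-r;M',r')$. Then $K$ and its transpose both vanish at our pair.

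If $i=j$, there is an involution $w\in\Or(M)$ with $wE_l=E_{-l}$ for all $l$ and $wr_i=r'_{-i}$. Indeed, for $l>0$, any unimodular symmetric form on $M\cap E_l$ defines such an involution of $E_l+E_{-l}$. The form can be chosen to send a given non-zero vector modulo $p$ to a given non-zero linear form. On $E_0$ we take the identity if $i>0$. If $i=0$, we take $\pm$ the reflection in a lift of $r_0\mp r_0'$, with the sign chosen to make this vector anisotropic. Now $hw$ carries $(M,r;M',r')$ to $(M',wr;M,wr')$, which lies in the orbit of $(M',r';M,r)$.
\end{proof}

\begin{proposition}\label{exist}
The space $\J_m^-$ is orthogonal to $\V_d\J_{m/d}$ for all $d\mid m$ with $d>1$. If $\phi\in\J_m$ and $\prod_{p\mid m}(1-\omega_p)\phi$ has a non-zero coefficient with $D$ prime to $m$, then $\langle\phi,\psi\rangle\neq0$ for some eigenform $\psi\in\J_m^-$.
\end{proposition}
\begin{proof}
For $p\mid d$ we have $\V_d=\V_p\V_{d/p}$. If $\varphi\in\J_{m/p}$, the coefficients of $\V_p\varphi$ are $c_\varphi(M;D,r)+p^{k-1}c_\varphi(M;D/p^2,r/p)$. The first term depends only on $r$ modulo $(m/p)M$, and the second vanishes unless $r\in pM^*$. So $\V_p\varphi$ is fixed by $\omega_p$, which gives the orthogonality.

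Let $\mathbf N\subset\J_m^-$ consist of the forms whose coefficients with $D$ prime to $m$ all vanish. It is stable under $\ZZ_m(s)$, and hence so is its orthogonal complement $\mathbf N^\perp$ in $\J_m^-$. If $D$ is prime to $m$, then $Q(r)\equiv-D\not\equiv0\pmod p$ for $p\mid m$. On odd functions of such $r$, a local kernel acts through its odd part. By Lemma \ref{gelfand}, these odd kernels and their products are symmetric, so they commute. Together with Lemma \ref{basic}, this shows that all commutators of coefficients of $\ZZ_m(s)$ map $\J_m^-$ into $\mathbf N$. They therefore vanish on $\mathbf N^\perp$, which thus has a basis of eigenforms. By hypothesis, $\phi$ is not orthogonal to $\mathbf N^\perp$.
\end{proof}

\section{An Euler product for every eigenform}\label{euler}
Let $F$ be an eigenform. We must find an index at which Proposition \ref{exist} applies to $\phi_m$.

\begin{lemma}\label{primitive}
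There are $\Lambda\in\X(V_0)$ and a primitive $\xi\in\Lambda^*$ with $A(\Lambda,\xi)\neq0$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{factor} to $\bm F$ with $W=V_1$ and $g=1$, and take the coefficient of $p^{-t}$. Here $U$ acts by translations of $Z$. The operator $\R$ contributes $p^kF(pZ)$, and $\R'$ contributes $p^{-k}\sum_{y\bmod p}F((Z+y)/p)$. For $\xi\in\Lambda^*$ we obtain
\[
\lambda_pA(\Lambda,\xi)=p^kA(\Lambda,\xi/p)+\sum_{\Lambda'}c_{\Lambda'}A(\Lambda',\xi)+p^{n+2-k}A(\Lambda,p\xi),
\]
with certain constants $\lambda_p,c_{\Lambda'}$. So a non-zero coefficient with $Q_0(\xi)$ minimal has $\xi$ primitive.
\end{proof}

Let $\xi\in\Lambda^*$ lie in the positive cone, and let $\eta\in\Lambda$ be primitive and isotropic with $(\xi,\eta)=m>0$. By Witt's theorem and \eqref{iwasawa}, an element of $\SO^+(V_0)$ brings these data to the form
\begin{equation}\label{standard}
\Lambda=M_0,\qquad\eta=(1,0,0),\qquad\xi=(l,r,m).
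\end{equation}

\begin{lemma}\label{primes}
Suppose that $\xi$ is primitive in $\Lambda^*$. Let $\Sigma$ be a finite set of primes containing the bad ones. For $\ell\in\Sigma$, let $\eta_\ell\in\Lambda_\ell$ be isotropic with $(\xi,\eta_\ell)\in\Z_\ell^\times$. Then for infinitely many primes $q$, there is a primitive isotropic $\eta\in\Lambda$ with $(\xi,\eta)=q$ whose line lies in a prescribed neighbourhood of the line of $\eta_\ell$ for each $\ell\in\Sigma$.
\end{lemma}
\begin{proof}
Weak approximation on the quadric gives a primitive isotropic vector which satisfies the conditions at $\Sigma$ and whose product $m$ with $\xi$ is positive and prime to $\Sigma$. Use it to obtain the coordinates \eqref{standard}. Let $K$ be a high power of $\prod_{\ell\in\Sigma}\ell$. For $(b,x)\in\Z\oplus M$, the vector $\eta=(b^2,bKx,K^2Q(x))$ is isotropic, and
\[
(\xi,\eta)=mb^2-Kb(r,x)+K^2lQ(x).
\]
This integral quadratic form is positive definite, because $lm>Q(r)$. It is also primitive. Indeed, no prime of $\Sigma$ divides $m$, and any other prime dividing all its values would divide $l$, $r$ and $m$. So it has a primitive binary subform, and it represents infinitely many primes $q$ by Weber's theorem \cite[Theorem 9.12]{Cox}.

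If $q\notin\Sigma$, then $b$ is prime to $K$, and the line of $\eta$ is close to that of $(1,0,0)$ at $\Sigma$. Since $0<b^2\ll q$, a large $q$ does not divide $b$, and then $\eta$ is primitive.
\end{proof}

Let $\rho_\eta$ be the isometry of $V_0$ which is $+1$ on the plane spanned by $\xi,\eta$ and $-1$ on its complement. It depends continuously on the line of $\eta$. Let $\rho_{\eta,d}\Lambda$ be the marked lattice which agrees with $\rho_\eta\Lambda$ at the primes dividing $d$, and with $\Lambda$ at the others.

\begin{lemma}\label{dictionary}
In the situation \eqref{standard}, suppose that $m$ is a product of distinct good primes. Then $\rho_\eta\Lambda_\ell=\Lambda_\ell$ for all good $\ell\nmid m$, and for $d\mid m$
\[
A(\rho_{\eta,d}\Lambda,\xi)=c_{\omega_d\phi_m}(M;Q_0(\xi),-r).
\]
\end{lemma}
\begin{proof}
Put $u_y(a,x,b)=(a+(x,y)+Q(y)b,x+yb,b)$. Then $u_{-r/m}$ fixes $\eta$ and removes the middle component of $\xi$. So $\rho_\eta$ is $-1$ on $V$ followed by $u_{2r/m}$, and $\rho_\eta\Lambda_\ell=u_{2r/m}\Lambda_\ell$ at good $\ell$. This proves the first claim. Let $r'\in M^*$ represent $\omega_dr$, and put $y=(r-r')/m$. Then $\rho_{\eta,d}\Lambda=u_y\Lambda$, and $A(u_y\Lambda,\xi)=A(\Lambda,u_{-y}\xi)$ with $u_{-y}\xi=(*,r',m)$. The last number is $c_{\phi_m}(M;Q_0(\xi),-r')$.
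\end{proof}

\begin{proposition}\label{odd}
If $\phi_1=0$, then one of the following holds.
\begin{enumerate}
\item $\phi_p\neq0$ for a good prime $p$ at which $V$ is anisotropic.
\item For some $m$ which is a good prime or a product of two distinct good primes, $\prod_{p\mid m}(1-\omega_p)\phi_m$ has a non-zero coefficient with $D$ prime to $m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\Lambda,\xi$ from Lemma \ref{primitive}, and put $D=Q_0(\xi)$ and $f(\Lambda')=A(\Lambda',\xi)$. A lattice $M_0$ is spanned by the isotropic vectors $(0,0,1)$ and $(1,x,Q(x))$, so vectors $\eta_\ell$ as in Lemma \ref{primes} exist. We obtain a primitive isotropic $\eta\in\Lambda$ such that $(\xi,\eta)=p$ is a good prime, prime to $D$. In particular $\phi_p\neq0$, and we may assume that $V$ is isotropic at $p$.

Let $\eta_0=\eta/p$ and $\Omega=\Z\eta_0+\{v\in\Lambda\mid(v,\eta_0)\in\Z\}$. Then $\Omega$ differs from $\Lambda$ only at $p$, and $\xi\in\Omega^*$ with $(\xi,\eta_0)=1$. Recall that the $p$-neighbours $\Omega(u)$ of $\Omega$ correspond to the isotropic lines $\mathbb F_pu\subset\Omega/p\Omega$, with $\Omega(u)\cap\Omega=\{v\mid(v,u)\equiv0\}$. We have $\Lambda=\Omega(u)$ with $(u,\xi)=0$.

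Let $E\subset\Omega/p\Omega$ be the orthogonal complement of $\xi,\eta_0$. It is non-degenerate and isotropic, so its isotropic vectors span it. The line orthogonal to $\xi$ in the plane of $\xi,\eta_0$ is anisotropic, so $u$ has a non-zero component in $E$. Choose an isotropic $u'\in E$ with $(u,u')\neq0$, and put $\Lambda^\circ=\Omega(u')$. Then $\eta_0\in\Lambda^\circ$ and $\xi\in(\Lambda^\circ)^*$. Hence $f(\Lambda^\circ)$ is a coefficient of $\phi_1$, and
\[
f(\Lambda^\circ)=0.
\]

The hyperbolic plane spanned by $u,u'$ is orthogonal to $\xi$, and it contains a vector $w$ of norm $-D$. Then $\xi+w$ is isotropic, and we lift it to an isotropic $\eta_p\in\Omega_p$. Apply Lemma \ref{primes} to $\Omega$, with this $\eta_p$ and with $\eta_\ell=\eta_0$ at the bad primes. We obtain a primitive isotropic $\eta'\in\Omega$ with the following properties:
\begin{itemize}
\item $(\xi,\eta')=q$ is a good prime, prime to $pD$;
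\item $\eta'$ is proportional to $\xi+w$ modulo $p$;
\item $\gamma=\rho_{\eta'}\rho_\eta$ fixes the marked lattice $\Lambda_\ell$ for every bad $\ell$.
\end{itemize}
Since $(w,u)\neq0$, we have $\eta'\notin\Lambda$. So $p\eta'$ is primitive in $\Lambda$, and $(\xi,p\eta')=pq$. Modulo $p$, the map $\rho_{\eta'}$ induces a reflection of the plane of $u,u'$, which interchanges its two isotropic lines. Hence $\rho_{\eta',p}\Lambda=\Lambda^\circ$. Comparing localisations by means of the first claim of Lemma \ref{dictionary}, we also find
\[
\gamma\Lambda^\circ=\rho_{\eta',q}\Lambda,\qquad\gamma(\rho_{\eta,p}\Lambda)=\rho_{\eta',pq}\Lambda.
\]
Now $\gamma$ fixes $\xi$ and has determinant one, so $f$ is $\gamma$-invariant. By Lemma \ref{dictionary}, the form $(1-\omega_p)(1-\omega_q)\phi_{pq}$ has at $D$ the coefficient
\[
f(\Lambda)-f(\rho_{\eta',p}\Lambda)-f(\rho_{\eta',q}\Lambda)+f(\rho_{\eta',pq}\Lambda)=f(\Lambda)+f(\rho_{\eta,p}\Lambda),
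\]
while $(1-\omega_p)\phi_p$ has at $D$ the coefficient $f(\Lambda)-f(\rho_{\eta,p}\Lambda)$. The sum of these two numbers is $2f(\Lambda)\neq0$, so one of them is non-zero.
\end{proof}

The next Lemma controls the Euler factors at the primes dividing $m$.

\begin{lemma}\label{polynomial}
Let $p$ be good, $g=2$ and $t=s+(n+2)/2$. Then $L_p(F;s)^{-1}\R'_p(t)\bm F$ is a polynomial in $p^{-s}$ of degree at most $n+2$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the admissible representation of $\SO(V_{1,p})$ generated by the adelic form $v_0$ attached to $F$, and put $v(\gamma L_{1,p})=\Pi(\gamma)v_0$. By $P_p$-equivariance, it suffices to prove the claim for $(\R'_pv)(L_{1,p})$. The coefficients of this series are combinations of $P(\Z_p)$-averages of vectors $\Pi(a)v_0$, with $a\in\GL(X_p)$ integral. By the Iwahori factorisation, they are fixed by an Iwahori subgroup. Such vectors inject into the Jacquet module for a Borel subgroup \cite[Proposition 2.4]{Ca}, and hence into $\Pi_U$.

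The image $\bar v$ of $v$ in $\Pi_U$ is a $U$-invariant function. On such functions $\K_p$ acts as $(1-p^{2-2t})\T_{V,p}(t-2)$. Since $b_{n+4}(s)=\zeta(2t)\zeta(2t-2)b_n(s)$, Proposition \ref{factor} gives
\[
L_p(F;s)^{-1}\R'_p\bar v=\ZZ_{V,p}(s)^{-1}\R_p^{-1}\bar v.
\]
Here $\R_p^{-1}$ has degree two, by Hecke's identity for $\GL_2$, and $\ZZ_{V,p}^{-1}$ has degree at most $n$, by Lemma \ref{satake}.
\end{proof}

\begin{theorem}\label{main}
For every eigenform $F\in S_k(\widetilde\Gamma_S)$, there exist a square-free $m$, prime to $2\det S$ and with at most two prime factors, and an eigenform $\psi\in\J_m$ such that $\langle\phi_m,\psi\rangle\neq0$ and the Maass lift $G$ of $\psi$ satisfies
\[
\mathcal D_{F,G}(\tilde s)=\langle\phi_m,\psi\rangle\,m^{-\tilde s}\,\frac{L(F;s)}{L(\psi;s+1)\,\zeta(2s+\epsilon)}.
\]
At every good prime $p$, including those dividing $m$, the factor $L_p(\psi;s+1)^{-1}\zeta_p(2s+\epsilon)^{-1}$ is a polynomial in $p^{-s}$ of degree at most $n+2$.
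\end{theorem}
\begin{proof}
If $\phi_1\neq0$, take $m=1$. By Lemma \ref{basic}, $\J_1$ has a basis of eigenforms. If $\phi_1=0$, we use Proposition \ref{odd}. In case (1), take $m=p$. Then $\X(V\otimes\Q_p)$ is a point and the $p$-factor of $\T_m$ is $1$, so $\J_m$ has a basis of eigenforms. Moreover $\phi_m^\circ=\phi_m$, because $\phi_1=0$. In case (2), take $\psi$ from Proposition \ref{exist}.

In each case we have an eigenform $\psi$ with $\langle\phi_m^\circ(s),\psi\rangle=\langle\phi_m,\psi\rangle\neq0$. Since the coefficients of $\ZZ_m$ are self-adjoint, Theorem \ref{general} gives the formula. Restricting it to the terms with $N$ a power of $p$, and using Lemmas \ref{action} and \ref{polynomial}, gives the last assertion.
\end{proof}

\begin{remark}
The proof gives no bound for $m$. For $p\mid m$, the factor $L_p(\psi;s)$ depends only on $\psi$, but we have not compared it with the factor predicted by the local Langlands correspondence.
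\end{remark}

\section{Explicit Examples}\label{examples}
We finally show that higher indices cannot be avoided. Let $n$ be even, and let $F\in S_k(\Gamma_S)$ be an eigenform of all Hecke algebras, as in \cite{Ps}. We consider two conditions on $F$.
\begin{itemize}
\item[(C$_2$)] $A(\xi)\neq0$ for a fixed $\xi\in L_0^*$ whose stabiliser $H(\xi)=\SO(\xi^\perp)$ has class number one with respect to the stabiliser of $L_0$.
\item[(C$_3$)] $\phi_1\neq0$, where $n\geq4$ and $\SO(V)$ is transitive on $\X(V)$.
\end{itemize}
Condition (C$_2$) is the hypothesis in all the examples of even rank in \cite[Section 9]{Ps}. The transitivity in (C$_3$) holds if $L$ is alone in its genus, has a root, and $\Or(L)\to\Or(\A)$ is onto. This is the case for $A_4$, $2A_2$, $D_4$, $E_6$ and $E_8$.

For good $p$, let $\mathcal H$ be the spherical Hecke algebra of $\Or(V_{1,p})$. Its elements are symmetric kernels on $\X(V_{1,p})$. For $\delta$ at most the Witt index, let $\mathcal S_\delta$ be the set of Satake parameters $(\alpha_1,\dots,\alpha_\delta,\beta)$, where the $\alpha_i$ are arbitrary and $\beta$ is the parameter of the trivial representation for the space with $\delta$ hyperbolic planes removed. We use the following theorem of Rallis \cite{Ra}: \emph{if the Satake transform of $T\in\mathcal H$ vanishes on $\mathcal S_\delta$, then $T$ annihilates the characteristic function of $L_{1,p}^\delta\subset V_{1,p}^\delta$.}

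\begin{proposition}\label{lift}
Suppose that $F$ satisfies \textup{(C$_\delta$)}. Let $p$ be good and, if $\delta=2$, prime to $Q_0(\xi)$. Then the character $\lambda_F$ of $\mathcal H$ has a parameter in $\mathcal S_\delta$. In particular, $L_p(F;s)^{-1}$ is divisible by $\prod_{|j|\leq n/2+1-\delta}(1-p^{j-s})$.
\end{proposition}
\begin{proof}
If $\delta=3$, choose $\xi=(l,r,1)$ with $A(\xi)\neq0$, and put $x_2=(1,0,0)\in V_0$. In both cases put $x_1=\xi$. The $\delta-1$ vectors $x_i$ span a unimodular sublattice of $L_{0,p}$. Their stabiliser $H\subset\SO(V_0)$ is definite, and $H_p$ is transitive on the unimodular lattices of $V_{0,p}$ containing them. We claim that
\begin{equation}\label{constant}
A(hL_0,\xi)=A(\xi)\qquad(h\in H_p).
\end{equation}
For $\delta=2$, this follows from the class number hypothesis. For $\delta=3$, the left side is a coefficient $c_{\phi_1}(M;Q_0(\xi),r')$ with $\iota_Mr'$ independent of $h$, and it follows from the transitivity.

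For $\Lambda\in\X(V_{1,p})$, completed by $L_1$ at the other primes, let $b_0(\Lambda)$ be the coefficient of $e((\xi,Z))$ in $\bm F(\Lambda,Z)$. This function is invariant under a $p$-arithmetic subgroup $\Gamma_H$ of $H$, which is cocompact in $H_p$. Let $b(\Lambda)$ be the mean of $b_0(h\Lambda)$ over $h\in\Gamma_H\backslash H_p$. Then $b$ is $H_p$-invariant, $Tb=\lambda_F(T)b$, and $b(L_1)=A(\xi)\neq0$ by \eqref{constant}. Let $\chi$ be the character of $\Q_p/\Z_p$ which agrees with $e$ on $\Z[1/p]$. The translation $Z\mapsto Z+y$, applied to $\Lambda$, multiplies $b$ by $\chi(-(\xi,y))$.

Let $x_0=((1,0),0,0)\in V_1$, and put
\[
\Psi(\Lambda)=\mathbf 1_\Lambda(x_0)\int_{\Q_p^{\delta-1}}\chi(-t_1)\prod_{i=1}^{\delta-1}\mathbf 1_\Lambda(x_i+t_ix_0)\,dt.
\]
This function is $H_p$-invariant, and the translation by $y$ multiplies it by $\chi((\xi,y))$. So $\Psi b$ is invariant under the unimodular group $R$ generated by $H_p$ and the translations. The integral over $t_1$ shows that $\Psi(\Lambda)=0$ unless $x_0$ is primitive in $\Lambda$. In that case $\Lambda$ is a translate of some $\Z_p\oplus\Lambda_0\oplus\Z_p$, and $\Psi(\Lambda)\neq0$ forces $x_i\in\Lambda_0$ for $i\geq1$. Hence $\Psi$ is supported on the $R$-orbit of $L_1$. As $\Psi(L_1)=1$,
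\[
\int_{R\backslash\SO(V_{1,p})}\Psi(\gamma L_1)\,b(\gamma L_1)\,d\gamma\neq0.
\]
If $T$ vanishes on $\mathcal S_\delta$, then $T\Psi=0$ by Rallis' theorem. Moving $T$ from $\Psi$ to $b$ in the integral gives $\lambda_F(T)=0$. The image of $\mathcal S_\delta$ among the characters of $\mathcal H$ is Zariski closed, so it contains $\lambda_F$. The last claim follows from Lemma \ref{satake}.
\end{proof}

\begin{theorem}\label{rare}
Let $\delta\in\{2,3\}$. As $k\to\infty$ through even integers, the proportion of forms satisfying \textup{(C$_\delta$)} in a Hecke eigenbasis of $S_k(\Gamma_S)$ tends to $0$.
\end{theorem}
\begin{proof}
Choose $p$ as in Proposition \ref{lift} with $V_{1,p}$ split. Its Witt index $n/2+2$ exceeds $\delta$, so some non-zero real $T\in\mathcal H$ vanishes on $\mathcal S_\delta$. All forms satisfying (C$_\delta$) lie in $\ker T$. We claim that for every $T'\in\mathcal H$
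\begin{equation}\label{trace}
\mathrm{tr}(T'\mid S_k(\Gamma_S))/\dim S_k(\Gamma_S)\longrightarrow T'(L_1,L_1).
\end{equation}
Grant this, and apply it to the powers of $T$. The eigenvalues of $T$, which are bounded, then become distributed like the values of its Satake transform under the Plancherel measure. That measure is absolutely continuous on the compact torus of parameters \cite{Mac}, so the limit has no atom at $0$. Hence $\dim\ker T=o(\dim S_k(\Gamma_S))$.

It remains to prove \eqref{trace}. Let $K_k(Z,Z')$ be the reproducing kernel of $S_k(\Gamma_S)$, multiplied by $(Q_0(\mathrm{Im}\,Z)Q_0(\mathrm{Im}\,Z'))^{k/2}$. For large $k$, Godement's formula \cite{Go} reads
\[
K_k(Z,Z')=d_k\sum_{\gamma\in\Gamma_S/\pm1}\kappa_\gamma(Z,Z')^k,
\]
and converges absolutely. Here $d_k$ is the formal degree, $\kappa_\gamma$ does not depend on $k$, $\kappa_1(Z,Z)=1$, and $|\kappa_\gamma(Z,Z')|<1$ unless $\gamma Z=Z'$. So for almost all $Z$, we have $K_k(Z,Z)/d_k\to1$, and $K_k(\alpha Z,Z)/d_k\to0$ for every $\alpha\in\SO^+(V_1)$ outside $\Gamma_S$.

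Hirzebruch--Mumford proportionality \cite[\S1]{GHS} gives
\[
\int_{\Gamma_S\backslash\mathcal H_S}K_k(Z,Z)=\dim S_k(\Gamma_S)\sim d_k\,\mathrm{vol}(\Gamma_S\backslash\mathcal H_S).
\]
By Scheff\'e's lemma, $K_k(Z,Z)/d_k\to1$ in $L^1$. Moreover $2|K_k(\alpha Z,Z)|\leq K_k(Z,Z)+K_k(\alpha Z,\alpha Z)$. The generalised dominated convergence theorem now shows that the integral of $|K_k(\alpha Z,Z)|$ over $(\Gamma_S\cap\alpha^{-1}\Gamma_S\alpha)\backslash\mathcal H_S$ is $o(d_k)$. This integral bounds the trace of the double coset of $\alpha$, and \eqref{trace} follows.
\end{proof}

For $L=E_8$, for instance, Theorems \ref{general} and \ref{rare} show that almost every eigenform $F$ has $\mathcal D_{F,G}=0$ for all Maass lifts $G$ of index one. Theorem \ref{main} still gives a non-zero Euler product for each of them, and since $E_8$ is alone in its genus, it involves a single Fourier--Jacobi expansion.

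\end{document}
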